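\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sph}{{\hat{\mathbb C}}}
\newcommand{\Half}{{\mathbb H}}
\newcommand{\cent}{{\bf c}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\mnc}{m^{\rm nc}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bw}{{\bf w}}
\newcommand{\btheta}{{\boldsymbol\theta}}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Contact Exponents for Networks of SLE Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider mutually avoiding $SLE_\kappa$ curves, $0<\kappa\le4$, that form the edges of an arbitrary planar map with vertices at prescribed points of the sphere. We prove the leading term of the operator product expansion for their partition function. When a set of vertices merges and $L$ edges leave the set, the set acts as one vertex of degree $L$, and the coefficient is the partition function of a smaller network. This establishes, in the continuum, the contact exponents predicted by Duplantier's theory of polymer networks. The main tool is an estimate for $SLE$ lifted to the universal cover of a multiply connected domain.
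\end{abstract}

\section{Introduction}

Systems of mutually avoiding Schramm--Loewner evolutions have been constructed with all endpoints on the boundary \cite{Dub,KL,JL} and with one common endpoint in the interior \cite{HL,HPW}. In a \emph{polymer network} the curves are the edges of a graph with any number of interior vertices. Duplantier's theory \cite{Dup86,Dup89,DG} predicts that a vertex of degree $n$ behaves as a local field of dimension
\[
 \Delta_n=\frac{4n^2-(4-\kappa)^2}{8\kappa},
\]
whatever the rest of the graph may be. In particular, suppose that a set $S$ of vertices, with degrees $n_v$, is gathered into a disk of radius $\epsilon$, and that $L$ edges leave $S$. The partition function should then be of order
\begin{equation}\label{prediction}
 \epsilon^{\Delta_L-\sum_{v\in S}\Delta_{n_v}}.
\end{equation}
These powers are called \emph{contact exponents}. In the conformal field theory of loop models, networks correspond to correlation functions of leg operators indexed by combinatorial maps \cite{GJNRS}, and \eqref{prediction} is the first term of an operator product expansion. Our purpose is to prove \eqref{prediction} for $SLE_\kappa$, $0<\kappa\le4$, and to identify the constant in front.

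The closest rigorous results treat special graphs. Healey and Lawler \cite{HL} and Huang, Peltola and Wu \cite{HPW} treat one interior vertex. Vertices of degree two on a single curve are described by the multipoint Green's function \cite{RZ}. The asymptotics of the partition function in a long annulus are known for one crossing curve \cite{Law11}, and up to constants for two \cite{JL}. Exact formulas for three and four leg operators are given in \cite{ACJ,CJJ}; they rest on bootstrap and transfer matrix arguments, with probabilistic derivations in special cases. We know of no earlier proof of \eqref{prediction} for general networks.

We define the partition function by replacing each vertex with a small hole. A \emph{map} $G$ has $N\ge2$ vertices, $n_v\ge1$ cyclically ordered legs at each vertex $v$, and a pairing of the legs into edges. A \emph{drawing} of $G$ at distinct points $\bz=(z_1,\dots,z_N)\in\C^N$ is an embedding in the sphere $\Sph$ in which the legs at $z_v$ appear in counterclockwise order and each loop edge has vertices on both sides. We call $G$ \emph{planar} if it has a drawing. It need not be connected.

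A \emph{hole} is a locally connected continuum, not a point, with connected nonempty complement. Let $K_v$ be a hole near $z_v$, of logarithmic capacity $r_v$, with $n_v$ marked boundary points. The exterior Riemann map sends these to points $e^{i\theta_v^j}$, and we put
\[
 F(\btheta_v)=\prod_{j<k}|e^{i\theta_v^j}-e^{i\theta_v^k}|^{2/\kappa}.
\]
Let $\Omega$ be the complement of the holes, and let $\mu_\Omega$ be the multiple $SLE_\kappa$ measure of \cite{Law11,JL} on arcs that pair the marked points according to $G$. We keep only configurations in which each arc from a hole to itself is \emph{essential}, meaning that it has other holes on both sides. Set
\[
 \mu^*_\Omega=e^{\cent I(\Omega)/2}\,\mu_\Omega,\qquad
 \cent=\frac{(3\kappa-8)(6-\kappa)}{2\kappa},
\]
where $I(\Omega)$ is the Brownian loop term defined in \eqref{defI}. The prefactor is at most a power of $\log(1/\min_v r_v)$, and it equals one for $\kappa=8/3$.

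\begin{theorem}\label{limit}
Let $0<\kappa\le4$ and let $G$ be planar. As the holes $K_v$ shrink to the points $z_v$, with arbitrary shapes and marked points, the measures
\[
 \prod_v\big[r_v^{\Delta_{n_v}}F(\btheta_v)\big]^{-1}\,\mu^*_\Omega
\]
converge weakly to a finite nonzero measure on drawings of $G$ at $\bz$. Its total mass $Z_G(\bz)$ is continuous, and for M\"obius transformations $f$,
\[
 Z_G(\bz)=\prod_v|f'(z_v)|^{\Delta_{n_v}}\,Z_G(f(\bz)).
\]
\end{theorem}

Curves are compared in the uniform spherical metric modulo reparameterization. We set $Z_G=0$ if $G$ is not planar. A vertex of degree $L$ may be placed at infinity by setting $Z_G(\bw,\infty)=\lim_{z\to\infty}|z|^{2\Delta_L}Z_G(\bw,z)$. We write $C_L$ for the value at $(0,1)$ of the partition function of two vertices joined by $L$ parallel edges.

We can now state the main result. Let $S$ be a set of vertices joined to its complement by $L\ge1$ edges, and let $\pi$ be a cyclic order of these edges. Let $G''_\pi$ be obtained by replacing $S$, and the edges within $S$, with one vertex whose legs have order $\pi$. Let $G'_\pi$ be obtained by doing the same to the complement of $S$, with the reverse order.

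\begin{theorem}\label{main}
Let $0<\kappa\le4$. Let $\bw=(w_v)_{v\in S}$ be distinct points of $\C$, and let $\bz=(z_v)_{v\notin S}$ be distinct points of $\C\sm\{0\}$. Then
\[
 \lim_{\epsilon\downarrow0}\
 \epsilon^{\sum_{v\in S}\Delta_{n_v}-\Delta_L}\,Z_G(\epsilon\bw,\bz)
 =\frac1{C_L}\sum_\pi Z_{G'_\pi}(\bw,\infty)\,Z_{G''_\pi}(0,\bz).
\]
The limit is positive if and only if, in some drawing of $G$, a Jordan curve separates $S$ from the other vertices while crossing each of the $L$ edges once and meeting no other edge.
\end{theorem}

\begin{corollary}\label{contact}
Suppose that two nonadjacent vertices of degrees $n,n'$ carry no loop edges and lie on a common face of some drawing of $G$. Place them at $0$ and $\epsilon$, and fix the other vertices. Then, for some $c>0$,
\[
 Z_G\sim c\,\epsilon^{\Delta_{n+n'}-\Delta_n-\Delta_{n'}},\qquad \epsilon\downarrow0.
\]
\end{corollary}

For $\kappa=8/3$ and $(n,n')=(1,1),(1,2),(2,2)$, the exponents are $11/24$, $5/6$ and $19/12$, the values predicted for self-avoiding polymers in \cite{Dup87}. When the limit in Theorem \ref{main} is zero, the topology forces additional crossings, and we do not determine the true order.

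The difficulty in Theorem \ref{main} is that the merging vertices do not form a single hole. An edge can travel out to a macroscopic distance, come back, and pass between them, and the partition function sums over all such isotopy classes. The key step is Proposition \ref{cover}, which shows that each such return has a polynomial cost. Its proof adapts Lawler's covering argument for the annulus \cite{Law11} and the restriction martingale with a growing obstacle from \cite{HL}. It also gives the finiteness of $\mu_\Omega$, which we need and which was proved for one curve in several cases in \cite{Law11,AB}.

Section \ref{sec:prelim} describes the discrete model behind the definitions and recalls the facts about $SLE$ that we use. Section \ref{sec:networks} states three estimates and deduces Theorem \ref{limit} from them. Theorem \ref{main} is proved in Section \ref{sec:fusion}. The proofs of the three estimates are given in Section \ref{sec:cover}.

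\section{Preliminaries}\label{sec:prelim}

Throughout, $0<\kappa\le4$, $b=(6-\kappa)/(2\kappa)>0$, and $B(s)=\{|z|<s\}$. We write $\|\cdot\|$ for total mass. Constants $c,C$ may change from line to line.

\subsection{Discrete model}

Following \cite{KL}, give a drawing $\eta$ of $G$ by lattice paths the weight
\[
 \exp\Big\{-\beta|\eta|-\frac\cent2\,m(\eta)\Big\},
\]
where $m(\eta)$ is the random walk loop measure of the loops meeting $\eta$ and $\beta$ is critical. For $\cent=0$ this is a network of self-avoiding walks. The measure in Theorem \ref{limit} is the expected scaling limit, although we prove nothing about the lattice. The model explains the factor in $\mu^*_\Omega$. If the holes are regarded as parts of the network, then a loop that meets several holes should be counted only once, and $I(\Omega)$ corrects for the multiple count.

\subsection{Brownian loop measure}

Let $m$ be the Brownian loop measure \cite{LW}, and let $m_\Omega(V,W)$ be the mass of the loops in $\Omega$ that meet both $V$ and $W$.

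\begin{lemma}\label{loops}
\begin{itemize}
\item[(a)] For each $d>0$, the set of loops of spherical diameter at least $d$ that miss some continuum of spherical diameter at least $d$ has finite mass.
\item[(b)] Suppose that continua $V_k$ converge in the Hausdorff metric to a nondegenerate continuum $V$. Then $1\{\ell\cap V_k\ne\emptyset\}\to1\{\ell\cap V\ne\emptyset\}$ for almost every loop $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
By conformal invariance we may use spherical Brownian motion. Loops of diameter at least $d$ and duration at most one have finite mass, and the duration has density at most $C/t$ for $t\ge1$. Choose finitely many annuli so that every continuum of diameter at least $d$ crosses one of them. A loop of duration $t$ makes a circuit in each of them with probability $1-O(e^{-ct})$. This gives (a). For (b), almost every loop that meets $V$ makes arbitrarily small circuits around a point of $V$. The sets $V_k$ eventually cross such a circuit.
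\end{proof}

Field and Lawler \cite{FL} proved that for disjoint nonpolar compact sets the limit
\[
 \Lambda^*(V,W)=\lim_{r\downarrow0}\big[m_{\{|z|>r\}}(V,W)-\log\log(1/r)\big]
\]
exists and is M\"obius invariant. For $V\subset V'$ disjoint from $W$, we have
\begin{equation}\label{additive}
 \Lambda^*(V',W)-\Lambda^*(V,W)=m_{\Sph\sm V}(V'\sm V,W).
\end{equation}
By a \emph{domain} we mean the complement $\Omega$ of finitely many disjoint holes $K_1,\dots,K_p$, with $p\ge1$. Define
\begin{equation}\label{defI}
 I(\Omega)=\sum_{j=2}^p\Lambda^*(K_j,K_1\cup\dots\cup K_{j-1}).
\end{equation}
A loop that meets $k$ holes is counted $(k-1)^+$ times, so the order of the holes is irrelevant. If the holes are split into two groups with unions $V$ and $W$, then $I(\Omega)=I(\Sph\sm V)+I(\Sph\sm W)+\Lambda^*(V,W)$.

By Lemma \ref{loops}, \eqref{additive} and dominated convergence, these loop terms are continuous under Hausdorff convergence of the continua involved, provided that the limits are nondegenerate and the two sets to be hit remain disjoint.

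The definition of $\Lambda^*$ and \eqref{additive} give $\Lambda^*(\overline{B(1)},\{|z|\ge R\})=-\log\log R+O(1)$ for $R\ge3$. Lemma \ref{loops}(a) then shows that
\begin{equation}\label{loglog}
 \Lambda^*(V,W)=-\log\log R+O(1),\qquad
 m_{\Sph\sm V}(B(R/2),W)\le\log\log R+O(1),
\end{equation}
whenever $V$ and $\{R/z:z\in W\}$ lie in $\overline{B(1)}$ and contain continua whose diameters are bounded below.

\subsection{$SLE$ in multiply connected domains}

A marked point of a domain is a prime end. Each hole $K$ comes with a Riemann map from the unit disk onto $\Sph\sm K$, centered at $\infty$ when $K$ is bounded. Arclength on the unit circle serves as the boundary coordinate. Let $H_\Omega(x,y)$ be the mass of Brownian excursions from $x$ to $y$, normalized so that $H_\Half(x,y)=(x-y)^{-2}$.

If $\Omega$ is simply connected, $\mu_\Omega$ is $H_\Omega(x,y)^b$ times the law of chordal $SLE_\kappa$. It extends uniquely to all domains \cite{Law11} so that the restriction rule
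\begin{equation}\label{restriction}
 \mu_{\Omega'}(d\gamma)=1\{\gamma\subset\Omega'\}\,
 e^{\cent\,m_\Omega(\gamma,\Omega\sm\Omega')/2}\,\mu_\Omega(d\gamma)
\end{equation}
holds whenever $\Omega'\subset\Omega$ agrees with $\Omega$ near the marked points. The measure is reversible \cite{Zhan} and conformally covariant with weight $b$ at each marked point. For several arcs one sets
\[
 \mu_\Omega(d\gamma^1,d\gamma^2,\dots)=\mu_\Omega(d\gamma^1)\,\mu_{\Omega\sm\gamma^1}(d\gamma^2)\cdots.
\]
This does not depend on the order of the arcs and again satisfies \eqref{restriction}; see \cite{JL}.

We use the domain Markov property in the following form \cite{Law09,Law11,SW}. If $\eta$ is an initial segment up to a stopping time and $\gamma'$ is the remainder, then
\begin{equation}\label{markov}
 \mu_\Omega(d\eta,d\gamma')=\lambda_\Omega(d\eta)\,\mu_{\Omega\sm\eta}(d\gamma').
\end{equation}
The measure $\lambda_\Omega$ does not depend on the target, satisfies \eqref{restriction}, and has weight $-b$ at the tip. In a simply connected domain it is the law of chordal or radial $SLE_\kappa$ multiplied by the ratio of the initial partition function to the current one. Iterating \eqref{markov} defines $\lambda_\Omega$ for several disjoint initial segments.

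\subsection{$n$-radial $SLE$}

Let $K$ be a bounded hole of capacity $r$ with marked angles $\btheta$. Grow $n$ disjoint curves from the marked points in the \emph{common parameterization}. This means that at time $s\ge\log r$ the hull has capacity $e^s$, and its exterior map satisfies
\begin{equation}\label{loewner}
 \partial_sg_s(z)=\frac{g_s(z)}n\sum_{j=1}^n\frac{e^{i\theta^j_s}+g_s(z)}{e^{i\theta^j_s}-g_s(z)}.
\end{equation}
The law $Q_K$ of $n$-radial $SLE_\kappa$ from $K$ to $\infty$ is given by the Dyson Brownian motion
\begin{equation}\label{dyson}
 d\theta^j_s=\frac2n\sum_{k\ne j}\cot\frac{\theta^j_s-\theta^k_s}2\,ds+\sqrt{\kappa/n}\;dB^j_s.
\end{equation}
It is carried by disjoint simple curves. We need two facts from \cite{HL}; for the first we use the form of the martingale in \cite[\S1.2]{HPW}.

First, let $\eta$ denote the curves stopped at capacity $\rho$, and let $\hat\btheta$ be the angles at that time. Then
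\begin{equation}\label{radial}
 \lambda_{\Sph\sm K}(d\eta)=\frac{r^{\Delta_n}F(\btheta)}{\rho^{\Delta_n}F(\hat\btheta)}\;Q_K(d\eta).
\end{equation}
Second \cite[\S5]{HL}, the transition density of \eqref{dyson} on cyclically ordered $n$-tuples satisfies
\begin{equation}\label{mixing}
 p_s(\btheta,\btheta')=c_n\,F(\btheta')^4\,[1+O(e^{-cs})],\qquad s\to\infty,
\end{equation}
uniformly in $\btheta$ and $\btheta'$. In particular, $1/F(\hat\btheta)$ is bounded in $L^2(Q_K)$ once $\rho/r$ is large.

\section{Measures on networks}\label{sec:networks}

\subsection{Notation}

\begin{itemize}
\item We write $\mnc(\Omega)$ for the mass of the noncontractible loops in $\Omega$.
\item If $\alpha$ is a homotopy class of paths from $x$ to $y$ in $\Omega$, then $H_\alpha$ is the mass of the excursions in that class. The class is \emph{simple} if it contains a simple arc. For an initial segment $\eta$, let $H_\alpha(\eta)$ be the mass of the excursions in $\Omega\sm\eta$ from the tip to $y$ that complete $\eta$ to a path in $\alpha$.
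\item A subdomain $\Omega'\subset\Omega$ is obtained by \emph{enlarging holes} if each of its holes contains a hole of $\Omega$. The inclusion is then injective on fundamental groups. Hence distinct classes in $\Omega'$ are distinct in $\Omega$, and passing to $\Omega'$ can only decrease $\mnc$ and $H_\alpha$.
\item A family of domains is \emph{bounded} if the number of holes is bounded and three quantities are bounded below in the spherical metric: the diameters of the holes, their mutual distances, and the distance from each hole to the center of its Riemann map.
\item For a marked point $x\ne0,\infty$, let $h(x)$ be the mass of the excursions from $x$ that reach distance $|x|/4$ from $x$.
\item We write $\Omega_k\to\Omega$ if the holes converge in the Hausdorff metric and are uniformly locally connected, their Riemann maps converge, and the coordinates of the marked points converge to those of distinct marked points. The Riemann maps then converge uniformly on the closed disk \cite[Ch.~2]{Pom}.
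\end{itemize}

\subsection{Three estimates}\label{sec:estimates}

The results of this subsection are proved in Section \ref{sec:cover}. Put $u=b/(2b+1)$, so that $0<u<b$.

\begin{proposition}\label{cover}
Let $\alpha$ be a class of paths from $x$ to $y$ in a domain $\Omega$. Let $\sigma$ be either the restriction of $\mu_\Omega$ to $\alpha$, or the measure $H_\alpha(\eta)^b\lambda_\Omega(d\eta)$ for some stopping rule. The following hold with $C=C(\kappa)$.
\begin{itemize}
\item[(a)] $\|\sigma\|\le e^{C\mnc(\Omega)}H_\alpha^b$.
\item[(b)] Suppose that the annulus $\{s\le|z|\le4s\}$ contains neither $x$ nor $y$ and is crossed by a continuum in $\Sph\sm\Omega$. Let $e(x)$ and $e(y)$ be the masses of the excursions from $x$ and from $y$ that reach the annulus. Then
\[
 \sigma\{\text{the arc crosses the annulus}\}\le Ce^{C\mnc(\Omega)}\,H_\alpha^{b-u}\,[e(x)e(y)]^u.
\]
\end{itemize}
\end{proposition}

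In the next lemma the sums are over simple classes from $x$ to $y$. If $x$ and $y$ lie on the same hole, we either sum only over essential arcs or assume that their coordinates are bounded apart.

\begin{lemma}\label{count}
Fix $p>0$.
\begin{itemize}
\item[(a)] On a bounded family, $\mnc(\Omega)\le C$ and $\sum H_\alpha^p\le C$.
\item[(b)] Let $\Omega=\Omega_1\cap R\Omega_2$ with $R\ge3$, where $\Omega_1,\Omega_2$ belong to a bounded family. Suppose that the holes of $\Omega_1$ lie in $B(1/2)$ and those of $\Omega_2$ lie outside $B(2)$. Then $\sum H_\alpha^p\le C(\log R)^C$.
\item[(c)] Enlarge the holes of the domain in (b). If $2\le|x|\le R$ and $y$ is a marked point of $R\Omega_2$, then $\sum H_\alpha^p\le C(\log R)^Ch(x)^p$.
\end{itemize}
\end{lemma}

Sampling the arcs one at a time, we obtain from Proposition \ref{cover}(a) that
\begin{equation}\label{multi}
 \|\mu_\Omega\|\le e^{C\mnc(\Omega)}\prod_{\rm arcs}\ \sum_\alpha H_\alpha^b.
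\end{equation}
To estimate the event that a given arc crosses an annulus, we sample that arc first and use Proposition \ref{cover}(b) for its factor.

\begin{proposition}\label{continuity}
If $\Omega_k\to\Omega$, then $\mu_{\Omega_k}\to\mu_\Omega$ weakly as finite measures, for any pairing of the marked points.
\end{proposition}

Being essential is stable under small perturbations of an arc and of the holes, and so is being inessential. Hence the proposition also holds after restricting to essential arcs.

\subsection{Shrinking the holes}

Run \eqref{dyson} in its stationary regime for $s\in\R$, and solve \eqref{loewner} with hulls that shrink to a point $z$ as $s\to-\infty$. After any fixed time the evolution is $n$-radial $SLE_\kappa$, and the hull at time $s$ has diameter at most $4e^s$. The hull therefore consists of $n$ simple curves that start at $z$ and are otherwise disjoint. We call the curves stopped at capacity $\rho$ a \emph{star}, and we write $Q_z$ for their law.

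\begin{proof}[Proof of Theorem \ref{limit}]
Fix $\rho$ so small that the closed disks of radius $10\rho$ about the vertices are disjoint. Every arc leaves the disks in which its endpoints lie, because loop edges are essential. Explore the legs at each hole in the common parameterization up to capacity $\rho$. The resulting segments $\eta_v$ stay within distance $5\rho$ of $z_v$.

We apply \eqref{markov} to $\eta=(\eta_v)$. The exploration ends at a multiparameter stopping time, which we approximate from above by dyadic times. The density of $\lambda_\Omega$ with respect to independent radial $SLE$s is continuous along the curves, and so is $\mu_{\Omega\sm\eta}$ by Proposition \ref{continuity}. After truncating the density with a continuous cutoff we may therefore pass to the limit, and then remove the cutoff.

Adding the sets $\eta_v$ one at a time, \eqref{restriction} and \eqref{additive} give
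\[
 \lambda_\Omega(d\eta)=e^{\cent[I(\Omega\sm\eta)-I(\Omega)]/2}\prod_v\lambda_{\Sph\sm K_v}(d\eta_v).
\]
By \eqref{radial}, the normalized measure in the theorem is thus exactly
\begin{equation}\label{stars}
 Y(\eta)\prod_vQ_{K_v}(d\eta_v)\;\mu^*_{\Omega\sm\eta}(d\gamma'),\qquad
 Y(\eta)=\prod_v\big[\rho^{\Delta_{n_v}}F(\hat\btheta_v)\big]^{-1}.
\end{equation}

By \eqref{mixing}, we can couple $Q_{K_v}$ with $Q_{z_v}$ so that, with probability tending to one, the driving functions agree from time $\frac12\log r_v$ on. On this event the later parts of the curves differ by the normalized conformal map between the exteriors of two hulls of capacity $\sqrt{r_v}$. The exterior map $g$ of a hull of capacity $r$ containing a point $p$ satisfies $|rg(z)-(z-p)|\le Cr$. Hence that conformal map tends uniformly to the identity.

It follows that the curves $\eta_v$ converge uniformly in probability to the stars. The holes $K_v\cup\eta_v$ are uniformly locally connected along any subsequence on which this convergence is almost sure. By Proposition \ref{continuity} and the continuity of $I$, the measures $\mu^*_{\Omega\sm\eta}$ converge.

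The domains $\Omega\sm\eta$ form a bounded family, so $\|\mu^*_{\Omega\sm\eta}\|\le C$ by \eqref{multi}. Also, $Y$ is bounded in $L^2$. Therefore \eqref{stars} converges to the finite measure
\begin{equation}\label{network}
 Y(\eta)\prod_vQ_{z_v}(d\eta_v)\;\mu^*_{\Sph\sm\eta}(d\gamma').
\end{equation}
Being a limit, it does not depend on $\rho$. Since $G$ is planar, the tips of the stars can be joined through disjoint simply connected tubes, so the measure is nonzero by \eqref{restriction}. The holes were arbitrary, so a diagonal argument shows that $Z_G$ is continuous.

Finally, $\mu^*_\Omega$ is exactly covariant under a M\"obius map $f$. In the exterior coordinates of $K_v$ and $f(K_v)$, the map $f$ preserves the unit circle and extends by reflection to annuli that exhaust $\C\sm\{0\}$. Up to a rotation it converges to the identity, together with its derivative. The ratios of the factors $F$ and the changes of coordinate therefore tend to one, while the ratio of the capacities tends to $|f'(z_v)|$. This proves the covariance rule.
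\end{proof}

The same proof applies when one hole $K$, with $L$ marked angles $\btheta_K$, is held fixed and the others shrink. The limit is \eqref{network}, with stars at the other vertices and with $K$ removed from the domain. Call its mass $Z_G(K,\bz)$. Since the limit in Theorem \ref{limit} is a joint limit,
\begin{equation}\label{onehole}
 Z_G(K,\bz)=r(K)^{\Delta_L}F(\btheta_K)\,[Z_G(0,\bz)+o(1)]
\end{equation}
as $K$ shrinks to $0$, uniformly in its shape and marked points. Here $r(K)$ is the capacity of $K$.

\section{Merging vertices}\label{sec:fusion}

Both sides of Theorem \ref{main} scale in the same way under separate dilations of $\bw$ and $\bz$. We may therefore assume that $|w_v|<1/4$ and $|z_v|>4$. Put $R=1/\epsilon$ and $\Delta_{\rm out}=\sum_{v\notin S}\Delta_{n_v}$.

Fix a small $\rho$. Let $V\subset B(1/2)$ be the union of the stars at $\bw$. Let $W$ be the union of the stars at $\bz$, dilated by $R$, so that $W$ lies outside $B(2R)$. The derivation of \eqref{network} allows a different capacity at each vertex, and so
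\begin{equation}\label{start}
 Z_G(\bw,R\bz)=R^{-\Delta_{\rm out}}\,\E\big[Y_{\rm in}Y_{\rm out}\,\|\mu^*_\Omega\|\big],
 \qquad\Omega=\Sph\sm(V\cup W).
\end{equation}
Here $Y_{\rm in}$ and $Y_{\rm out}$ are the factors of $Y$ that belong to $S$ and to its complement. They are integrable and do not depend on $R$. All estimates below are uniform in the stars.

We call an edge \emph{inner}, \emph{cut} or \emph{outer} according as it has two, one or no ends in $S$. We write $\Lcal$ for any quantity bounded by $C(\log R)^C$. By \eqref{loglog}, $e^{\cent I(\Omega)/2}\le\Lcal$.

\subsection{Growing the cut edges}

A \emph{state at radius $s$} is a domain $U\supset\{|z|>s\}$ obtained from $\Sph\sm V$ by enlarging holes, together with $L$ marked points $x_1,\dots,x_L$ on $\{|z|=s\}$, each approached from outside. Set
\[
 h(U)=\prod_{j=1}^Lh(x_j)^b.
\]
If arcs $\eta$ are grown from the marked points, each until it first reaches radius $t>s$, then $U\sm\eta$ is a state at radius $t$.

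\begin{lemma}\label{step}
For all sufficiently small $q>0$ there is $s_0$ with the following property. If $U$ is a state at radius $s\ge s_0$ and $s^{1+q/2}\le t\le s^{1+q}$, then
\[
 \int h(U\sm\eta)\,\lambda_U(d\eta)\le C\,(s/t)^{\Delta_L}\,h(U).
\]
The contribution of those $\eta$ that meet $B(\sqrt s)$ satisfies the same bound with an additional factor $s^{-u/8}$.
\end{lemma}

\begin{proof}
We begin with a crude bound for one arc, grown from $x_j$ to a tip $x$ at radius $t$. We work in $U\cap B(2t)$ with target $y=2t$.

The tangent to $\{|z|=t\}$ at $x$ cuts the circle of radius $t/4$ about $x$ into an inner and an outer half. At least half of the excursions counted by $h(x)$ arrive through the outer half. To see this, let $f$ be the bounded harmonic function in the enclosed disk with boundary values $1$ on the outer half and $-1$ on the inner half. Then $f\ge0$ on the outward normal at $x$, and $f\le0$ on $\overline{B(t)}$, which contains all the obstacles. Optional stopping, from points of the normal tending to $x$, gives the claim.

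The outer half circle is at distance at least $ct$ from $B(t)$. From there an excursion follows a fixed corridor to $y$ with density bounded below. Hence $h(x)\le CH_\alpha(\eta)$ for some simple class $\alpha$.

A noncontractible loop in $U\cap B(2t)$ either meets $\overline{B(1)}$, or winds around the origin and has diameter at least $s$. Loops of the first kind have bounded mass by Lemma \ref{loops}(a). Loops of the second kind have mass $O(\log(t/s))$ by scale invariance. By \eqref{loglog}, the loop term that compares $\lambda_U$ with $\lambda_{U\cap B(2t)}$ obeys the same bound. Proposition \ref{cover}(a) and Lemma \ref{count}(c) now give
\begin{equation}\label{crude}
 \int h(x)^b\,d\lambda_U\le C\,(t/s)^C(\log t)^C\,h(x_j)^b.
\end{equation}

If the arc meets $B(\sqrt s)$, it crosses $\{\sqrt s\le|z|\le4\sqrt s\}$. The hole containing $x_j$ joins $B(1)$ to radius $s$, so the Beurling estimate gives $e(x_j)\le Cs^{-1/4}h(x_j)$. Also $e(y)\le C$. By Proposition \ref{cover}(b), restricting to this event gains a factor $s^{-u/4}$ in \eqref{crude}.

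Grow the $L$ arcs in turn. Growing one arc can only decrease $h$ at the other marked points. So the configurations that meet $B(\sqrt s)$ contribute at most $Cs^{-u/4+Cq}(\log s)^Ch(U)$, where the constant in the exponent does not depend on $q$. For small $q$ this proves the second assertion.

It remains to treat the $\eta$ that avoid $B(\sqrt s)$. Let $K$ be the hole obtained by filling in $\overline{B(1)}\cup(\Sph\sm U)$. Its capacity lies in $[s/4,s]$, so $h(U)\ge c$ in the coordinates of $K$. On the event in question, $\lambda_U\le C\lambda_{\Sph\sm K}$ by \eqref{restriction} and Lemma \ref{loops}(a).

First grow the arcs from $K$ in the common parameterization up to capacity $t/8$. They stay in $\overline{B(t/2)}$, and by \eqref{radial} and \eqref{mixing} their total mass is at most $C(s/t)^{\Delta_L}$. Then extend them one at a time to radius $t$. After dilation by $1/t$, the complement of the hull in $B(2t)$ belongs to a bounded family. The argument for \eqref{crude}, now with Lemma \ref{count}(a), bounds the integral of $h(U\sm\eta)$ over these extensions by a constant. This proves the first assertion.
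\end{proof}

The argument for \eqref{crude} also shows that growing the cut edges from $V$ to the fixed radius $s_0$ gives $\int h\,d\lambda_{\Sph\sm V}\le C$. If $t\ge s^2$ and $s\ge s_0$, we can pass from $s$ to $t$ in $O(\log\log t)$ steps of the kind allowed in Lemma \ref{step}. The constants then multiply to a power of $\log t$. Thus, for the cut edges $\eta$ grown from $V$ to radius $s$,
\begin{equation}\label{inside}
 \int h\big(\Sph\sm(V\cup\eta)\big)\,\lambda_{\Sph\sm V}(d\eta)\le\Lcal\,s^{-\Delta_L},
 \qquad s_0^2\le s\le R.
\end{equation}

\begin{lemma}\label{outside}
Let $U$ be a state at radius $s\in[s_0,R^{1/2}]$. Let $\mu_{U\sm W}$ be the measure on the remainders of the cut edges, with or without the outer edges. Then
\[
 \|\mu_{U\sm W}\|\le\Lcal\,(s/R)^{\Delta_L}\,h(U).
\]
The configurations that meet $B(\sqrt s)$ satisfy the same bound with an additional factor $s^{-u/8}$.
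\end{lemma}

\begin{proof}
Grow the cut edges to radius $R$. By \eqref{restriction} and \eqref{loglog}, $\lambda_{U\sm W}\le\Lcal\lambda_U$ on these segments. Iterating Lemma \ref{step} bounds the integral of $h(U')$, where $U'$ is the state at radius $R$, by $\Lcal(s/R)^{\Delta_L}h(U)$. A visit to $B(\sqrt s)$ during any step gains at least the factor $s^{-u/8}$.

A noncontractible loop in $U'\sm W$ cannot stay in $\{1<|z|<R\}$, because a hole crosses this annulus. Applying Lemma \ref{loops}(a) at scales $1$ and $R$ gives $\mnc(U'\sm W)\le C$. By \eqref{multi} and Lemma \ref{count}(b,c), what remains to be sampled has mass at most $\Lcal h(U')$. If one of the remaining arcs meets $B(\sqrt R)$, then Proposition \ref{cover}(b) and the Beurling estimate give an additional factor $R^{-u/4}$.
\end{proof}

\subsection{Factorization}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s=R^{1/3}$. In a configuration sampled from $\mu_\Omega$, let $X$ consist of the inner edges and of the cut edges up to their first visits to radius $s$. Let $\gamma'$ be everything else. Call the configuration \emph{regular} if the inner edges lie in $B(s)$ and $\gamma'$ avoids $B(\sqrt s)$. We first show that
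\begin{equation}\label{irregular}
 \mu^*_\Omega\{\text{not regular}\}\le\Lcal\,s^{-u/8}R^{-\Delta_L}=o(R^{-\Delta_L}).
\end{equation}

Suppose that an inner edge leaves $B(s)$. Sample all the cut edges first. By Lemma \ref{outside} at radius $s_0$, their mass is at most $\Lcal R^{-\Delta_L}$. As in the proof of that lemma, $\mnc\le C$ in their complement. The offending edge crosses $\{s/4\le|z|\le s\}$, and the Beurling estimate gives $e(x),e(y)\le Cs^{-1/2}$ at its ends. By Proposition \ref{cover}(b), \eqref{multi} and Lemma \ref{count}(b), the remaining edges have mass at most $\Lcal s^{-u}$ on this event.

From now on the inner edges lie in $B(s)$. Let $\Xi$ be the measure on such $X$ given by $\lambda_{\Sph\sm V}$ for the initial segments $\eta$ of the cut edges, followed by $\mu_{\Sph\sm(V\cup\eta)}$ for the inner edges. In deciding whether an inner loop edge is essential we count $\infty$ as a vertex. Thus $\Xi$ does not depend on the outer part of $G$.

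Let $U_X$ be the component of $\Sph\sm(V\cup X)$ that contains $\infty$. It is a state at radius $s$, and
\begin{equation}\label{split}
 \mu_\Omega(dX,d\gamma')=e^{\cent\,m_{\Sph\sm V}(X,W)/2}\;\Xi(dX)\,\mu_{U_X\sm W}(d\gamma').
\end{equation}
The exponential is at most $\Lcal$. Given $\eta$, the inner edges have mass at most $\Lcal$. Indeed, by \eqref{restriction} and Lemma \ref{loops}(a) we may sample them in $B(2s)\sm(V\cup\eta)$ at the cost of a constant, and there $\mnc\le C$ and Lemma \ref{count}(b) applies. Hence \eqref{inside} gives
\begin{equation}\label{Xmass}
 \int h(U_X)\,\Xi(dX)\le\Lcal\,s^{-\Delta_L}.
\end{equation}
Together with Lemma \ref{outside}, this proves \eqref{irregular}.

Next we replace the inner configuration by one hole. Let $K=K_X$ be obtained by filling in $V\cup X\cup\overline{B(1)}$. In a regular configuration $\gamma'$ avoids $K$. Combining \eqref{split}, \eqref{restriction} and \eqref{additive}, we find that on regular configurations
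\[
 \mu^*_\Omega(dX,d\gamma')
 =e^{\cent[I(\Sph\sm V)-m_{U_X}(\overline{B(1)},\,\gamma'\cup W)]/2}\;
 \Xi(dX)\,\mu^*_{\Sph\sm(K\cup W)}(d\gamma').
\]
The loops counted by $m_{U_X}$ here miss $V$, meet $\overline{B(1)}$ and leave $B(\sqrt s)$. By Lemma \ref{loops}(a), their mass tends to zero uniformly.

The domain $\Sph\sm K$ is also a state, with $h(\Sph\sm K)\le h(U_X)$. By Lemma \ref{outside} and \eqref{Xmass}, we may drop the condition that $\gamma'$ avoid $B(\sqrt s)$ on the right side, with an error $o(R^{-\Delta_L})$. Therefore
\[
 \|\mu^*_\Omega\|=[1+o(1)]\,e^{\cent I(\Sph\sm V)/2}
 \int\|\mu^*_{\Sph\sm(K\cup W)}\|\;\Xi(dX)+o(R^{-\Delta_L}).
\]

Let $\pi(X)$ be the cyclic order of the $L$ tips on $\{|z|=s\}$. Multiply the integrand by $Y_{\rm out}$ and average over the outer stars. The result is $Z_{G''_{\pi(X)}}(K/R,\bz)$. Since $K/R\subset\overline{B(R^{-2/3})}$, we can apply \eqref{onehole}. Then \eqref{start} becomes
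\begin{equation}\label{expansion}
 R^{\Delta_{\rm out}+\Delta_L}\,Z_G(\bw,R\bz)
 =\sum_\pi A_\pi(R)\,\big[Z_{G''_\pi}(0,\bz)+o(1)\big]+o(1),
\end{equation}
where, in the coordinates of $K$,
\[
 A_\pi(R)=\E\Big[Y_{\rm in}\,e^{\cent I(\Sph\sm V)/2}
 \int_{\pi(X)=\pi}r(K)^{\Delta_L}F(\btheta_K)\;\Xi(dX)\Big].
\]

The coefficient $A_\pi(R)$ does not depend on the outer part of $G$, so we can compute it from a simpler network. If $G'_\pi$ is not planar, no $X$ has order $\pi$ and $A_\pi=0$. Otherwise, apply \eqref{expansion} to $G'_\pi$ with its one outer vertex at a point $z$. Only the order $\pi$ can be completed, so
\[
 R^{2\Delta_L}\,Z_{G'_\pi}(\bw,Rz)=A_\pi(R)\,\big[C_L|z|^{-2\Delta_L}+o(1)\big]+o(1).
\]
Hence $A_\pi(R)\to Z_{G'_\pi}(\bw,\infty)/C_L$. Substituting this into \eqref{expansion} and dilating by $\epsilon=1/R$ gives the stated limit.

By Theorem \ref{limit}, the limit is positive exactly when $G'_\pi$ and $G''_\pi$ are both planar for some $\pi$. Given drawings of the two, delete small disks around the two new vertices and glue. This gives a drawing of $G$ with the required Jordan curve. Conversely, given such a curve, contract either of its sides to a point.
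\end{proof}

For Corollary \ref{contact}, join the two vertices by an arc in their common face, and take the boundary of a thin neighborhood of this arc.

\section{$SLE$ on the universal cover}\label{sec:cover}

We now prove the results of \S\ref{sec:estimates}. Their proofs use only Section \ref{sec:prelim} and the notation of Section \ref{sec:networks}.

Cover $\Omega$ by $\Half$, with deck group $\Gamma$, so that paths in $\alpha$ lift to paths from $0$ to $\infty$. Choose the boundary coordinates so that $H_\alpha=1$. Let $\Prob$ be the law of chordal $SLE_\kappa$ $\tilde\gamma$ from $0$ to $\infty$ in $\Half$, and write $\tilde\gamma_t=\tilde\gamma[0,t]$. Let $t_*$ be the first time $t$ at which $\tilde\gamma_t$ meets a translate $g\tilde\gamma_t$ with $g\in\Gamma\sm\{1\}$.

For $t<t_*$, let $\hat m_t$ be the mass of the loops in $\Half$ that are hit by $\tilde\gamma_t$ and are hit strictly earlier by one of its translates. Let $\Phi_t$ be the probability that an excursion from $\tilde\gamma(t)$ to $\infty$ in $\Half\sm\tilde\gamma_t$ avoids all the translates. For a stopping time $\tau$, the measure $\sigma$ of Proposition \ref{cover} is the projection of
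\begin{equation}\label{lift}
 1\{\tau<t_*\}\;e^{\cent[\hat m_\tau-m'_\tau]/2}\;\Phi_\tau^b\;\Prob(d\tilde\gamma),
\end{equation}
where $m'_\tau\le\mnc(\Omega)$ is the mass of the noncontractible loops that meet the projected curve. For complete arcs the same formula holds without $\Phi$, on the event that the projection is simple.

This is the computation made for the annulus in \cite{Law11}. Apply \eqref{restriction} to a simply connected tube around the curve, once in $\Omega$ and once in $\Half$, and identify each contractible loop with the lift that $\tilde\gamma$ hits first. That lift is almost surely unique. In a tie, one part of the loop would visit a point determined by a disjoint part, and points are polar.

\subsection{Proof of Proposition \ref{cover}}

We prove a more general estimate. Let $A$ be a Borel set of prime ends whose closure omits $x$ and $y$. Define
\[
 e_A(x)=\int_AH_\Omega(x,w)\,|dw|,\qquad
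 \Ecal_A(\eta)=\iint_{A\times A}\big(H_\Omega-H_{\Omega\sm\eta}\big).
\]
Thus $\Ecal_A(\eta)$ is the mass of the excursions from $A$ to $A$ that hit $\eta$.

\begin{lemma}\label{general}
Proposition \ref{cover}(a) holds, and for every $T>0$,
\[
 \sigma\{\Ecal_A\ge T\}\le Ce^{C\mnc(\Omega)}\,H_\alpha^{b-u}\,\big[e_A(x)e_A(y)/T\big]^u.
\]
\end{lemma}

\begin{proof}
We treat the translates as an obstacle that is updated at the multiples of $\delta=2^{-k}$. For $t<t_*$, let $K_t$ be the closure of the union of the translates of $\tilde\gamma_{\delta\lfloor t/\delta\rfloor}$. Since $\Gamma$ acts properly discontinuously off its limit set, $K_t$ is a bounded hull at positive distance from $\tilde\gamma_t$. Let
\[
 f_t:\Half\sm(\tilde\gamma_t\cup K_t)\to\Half,\qquad f_t(z)=z+o(1)\ \text{ as } z\to\infty,
\]
be conformal, and let $\xi_t=f_t(\tilde\gamma(t))$.

Define $\Phi^\delta_t$ like $\Phi_t$, but with obstacle $K_t$. Let $\hat m^\delta_t$ be the mass of the loops that are first hit by $\tilde\gamma$ at a time $t'\le t$ and that meet $K_{t'}$. Then $\Phi^\delta_t\ge\Phi_t$, and $\hat m^\delta_t\uparrow\hat m_t$ as $\delta\downarrow0$.

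At an update, $f_t=\psi\circ f_{t-}$, where $\psi$ removes the new part of the obstacle. The quantity $\Phi^\delta$ is multiplied by $\psi'(\xi_{t-})\in(0,1]$. Let $\Pi_t\le1$ be the product of these factors up to time $t$. By the restriction martingale \cite[\S5]{LSW}, \cite{LW},
\[
 M_t=e^{\cent\,\hat m^\delta_t/2}\,(\Phi^\delta_t/\Pi_t)^b
\]
is a continuous local martingale for $t<t_*$. Let $\Prob^\delta$ be obtained by tilting by $M$, along a localizing sequence. Under $\Prob^\delta$, between updates, the curve is chordal $SLE_\kappa$ in the complement of the obstacle. For an event $E$ determined by $\tilde\gamma_\tau$, Fatou's lemma and \eqref{lift} give
\begin{equation}\label{fatou}
 \sigma(E)\le e^{|\cent|\mnc(\Omega)/2}\,\liminf_{\delta\to0}\E^\delta\big[\Pi_\tau^b;\,E,\ \tau<t_*\big].
\end{equation}
This proves (a) for stopped curves.

Let $J\subset\R$ be the preimage of $A$. It is bounded and bounded away from zero. Let $J^\pm$ be its positive and negative parts, and define
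\[
 N^\pm_t=\int_{J^\pm}\frac{f_t'(w)\,dw}{|f_t(w)-\xi_t|},\qquad
 D^\pm_t=\int_{J^\pm}\frac{f_t'(w)\,dw}{(f_t(w)-\xi_t)^2}.
\]
Between updates, use the time $s$ in which $\partial_sf=2/(f-\xi)$ and $d\xi=\sqrt\kappa\,dB_s$ under $\Prob^\delta$. It\^o's formula gives
\[
 dN^\pm=(\kappa-4)\int_{J^\pm}\frac{f'(w)\,dw}{|f(w)-\xi|^3}\;ds\ \pm\ \sqrt\kappa\,D^\pm\,dB_s.
\]
The drift is nonpositive because $\kappa\le4$. At an update, monotonicity of the Poisson kernel gives
\[
 \frac{\psi'(w)\psi'(\xi)}{(\psi(w)-\psi(\xi))^2}\le\frac1{(w-\xi)^2},\qquad\psi'(w)\le1.
\]
So $N^\pm$ is multiplied by at most $\psi'(\xi)^{-1/2}$.

It follows that the nonnegative process $\Pi^{1/2}N^\pm$ equals $N_0^\pm$ plus a continuous local martingale minus an increasing process. That local martingale never goes below $-N_0^\pm$. Since it is a time change of Brownian motion,
\begin{equation}\label{qv}
 \Prob^\delta\Big\{\kappa\int\Pi\,(D^\pm)^2\,ds\ge a\Big\}\le N_0^\pm/\sqrt a.
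\end{equation}
By the Cauchy--Schwarz inequality,
\[
 (N_0^\pm)^2\le\int_J\frac{dw}{w^2}\int_Jdw=e_A(x)\,e_A(y).
\]

Consider an excursion from $A$ to $A$ that is first hit by the projected curve between two given updates. It has a lift from $J$ to $J$ that avoids the earlier part of $\tilde\gamma$ and its translates, and that is hit by the new part of $\tilde\gamma$. The Loewner equation gives
\[
 \partial_s\,\frac{f'(w)f'(w')}{(f(w)-f(w'))^2}
 =-\frac{2f'(w)f'(w')}{(f(w)-\xi)^2\,(f(w')-\xi)^2}.
\]
Integrating over $J\times J$, we obtain $\Ecal_A\le2\int(D^++D^-)^2\,ds$. Therefore, by \eqref{qv}, for $0<\omega\le1$,
\[
 \E^\delta\big[\Pi_\tau^b;\ \Ecal_A\ge T,\ \tau<t_*\big]
 \le\omega^b+C\sqrt{\frac{e_A(x)e_A(y)}{\omega T}}.
\]
Take $\omega=[e_A(x)e_A(y)/T]^{1/(2b+1)}$ and use \eqref{fatou}. If this $\omega$ exceeds one, use (a) instead. This proves the estimate when $H_\alpha=1$. The ratio $e_A(x)e_A(y)/H_\alpha$ does not depend on the coordinates, which gives the general form.

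For complete arcs, stop at the first time $\tau_r$ at which $|\tilde\gamma|=r$. If the projection is simple, the translates form a bounded set at positive distance from $\tilde\gamma$, and $\Phi_{\tau_r}\to1$ as $r\to\infty$ \cite[\S6]{LSW}. Both estimates then follow from Fatou's lemma, applied with $T/2$ in place of $T$.
\end{proof}

To use the lemma we need a lower bound for $\Ecal_A$. Suppose that Brownian motion started at any point of a subarc $\eta'\subset\eta$ leaves $\Omega$ through $A$ with probability at least $p$. Apply the Markov property at the first visit to $\eta'$, reverse time, and apply it again. This shows that $\Ecal_A(\eta)$ is at least $p^2$ times the mass of all excursions that hit $\eta'$.

That mass is a constant multiple of the Dirichlet energy of the harmonic function equal to $1$ on $\eta'$ and $0$ off $\Omega$. If both $\eta'$ and $\Sph\sm\Omega$ meet every circle in a round annulus whose radii have ratio $a$, integration over these circles gives
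\begin{equation}\label{lower}
 \Ecal_A(\eta)\ge c\,p^2\log a.
\end{equation}

For Proposition \ref{cover}(b), let $A$ be the part of the boundary in the annulus, and let $\eta'$ be a crossing of $\{2s\le|z|\le3s\}$. A Brownian path that makes a circuit in the annulus must hit the crossing continuum, so $p\ge c$. Thus $\Ecal_A\ge c$. Since $e_A\le Ce$, Lemma \ref{general} completes the proof. \qed

\subsection{Proof of Lemma \ref{count}}

In a bounded family, noncontractible loops have diameter bounded below, and they miss a hole. So $\mnc\le C$ by Lemma \ref{loops}(a).

By the Beurling estimate, the images of a sufficiently thin fixed annulus $\{1-\epsilon_0<|z|<1\}$ under the Riemann maps are well separated collars of the holes. Give $\Omega$ the conformal metric that comes from the disk on each collar and is spherical elsewhere. The Riemann maps form a normal family. Hence, along a subsequence of any sequence of domains, the completed surfaces are uniformly bi-Lipschitz to one compact bordered surface. It suffices to prove the bounds along such subsequences.

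Let $|\alpha|$ be the infimum of the lengths of paths in $\alpha$. A simple class is determined, up to boundedly many choices, by its minimal intersection numbers with the arcs of a fixed triangulation. These numbers are $O(1+|\alpha|)$. So at most $C(1+\ell)^C$ simple classes have $|\alpha|\le\ell$. This is the counting argument of Birman and Series \cite{BS}.

Brownian motion on the cover, from any starting point, hits the boundary before moving a distance $C$ with probability bounded below. The excursions from $x$ that move a fixed distance have bounded mass, and the Poisson kernel at a fixed distance from $y$ is bounded. Hence $H_\alpha\le Ce^{-c|\alpha|}$ when $|\alpha|$ is bounded below, as it is for the classes in the sum. This proves (a).

In (b), the surface consists of two pieces of the kind just described, joined by the flat cylinder $\{1\le|z|\le R\}$ of length $\log R$. Shrinking the cylinder to length one is a Lipschitz map, so the count of classes is unchanged. Brownian motion is now killed with probability bounded below before it moves a distance $C\log R$. Therefore $H_\alpha\le Ce^{-c|\alpha|/\log R}$, and summing gives (b).

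For (c), view the classes as classes in the domain of (b) that start at the interior point $x$. The same count applies. Stop an excursion when it reaches distance $|x|/4$ from $x$, and bound the remainder by the Poisson kernel of the larger domain. This gives $H_\alpha\le Ch(x)e^{-c|\alpha|/\log R}$. \qed

\subsection{Proof of Proposition \ref{continuity}}

First consider one arc. If there is one hole, the result follows from the uniform convergence of the Riemann maps.

Suppose that there are two holes, with one endpoint on each. The uniformizing maps from round annuli converge uniformly up to the boundary. Indeed, near each boundary circle such a map is the Riemann map of the hole composed with a map that extends analytically across the circle. We may therefore assume that the annuli are round.

In a round annulus, the total mass is a continuous function of the modulus and the endpoints \cite{Law11}, \cite[Theorem~1]{JL}. Formula \eqref{lift} represents each measure by a density with respect to counting measure on the winding number times $\Prob$. If the limiting projection of $\tilde\gamma$ is simple, then the nearby projections are injective on a fixed tube around $\tilde\gamma$, and the densities at $\tilde\gamma$ converge by \eqref{restriction} and Lemma \ref{loops}. The limiting density is zero elsewhere. Since the total masses converge, Scheff\'e's lemma gives convergence of the densities in $L^1$, and hence weak convergence of the measures.

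For one arc in a general domain, let $V_k$ be the union of the holes that contain neither endpoint, and let $\Omega_k^0=\Omega_k\cup V_k$. We have just shown that $\mu_{\Omega^0_k}$ converges, and
\[
 \mu_{\Omega_k}(d\gamma)=1\{\gamma\cap V_k=\emptyset\}\,
 e^{\cent\,m_{\Omega^0_k}(\gamma,V_k)/2}\,\mu_{\Omega^0_k}(d\gamma).
\]
Away from the set $\{\dist(\gamma,V_k)\le d\}$, the weights are bounded and converge continuously, by Lemma \ref{loops}.

On that set, take $A=\partial V_k$. Let $\eta'$ be a subarc that runs from a point within $d$ of $V_k$ out to a small fixed distance. The Beurling estimate gives $p\ge1/2$, so $\Ecal_A\ge c\log(1/d)$ by \eqref{lower}. Lemmas \ref{general} and \ref{count}(a) then give
\[
 \sup_k\ \mu_{\Omega_k}\{\dist(\gamma,V_k)\le d\}\le C\,[\log(1/d)]^{-u}.
\]
Letting $d\to0$ proves the proposition for one arc.

For several arcs we use induction. By the Skorokhod representation, we may couple the first arcs so that $\gamma_k\to\gamma$ uniformly. The limit is simple and meets the holes only at its endpoints. Hence the holes together with $\gamma_k$ are uniformly locally connected, and the components of $\Omega_k\sm\gamma_k$ converge to those of $\Omega\sm\gamma$. Near each remaining marked point, the change of boundary coordinate extends by reflection and converges together with its derivative.

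By the inductive hypothesis, the measures $\mu_{\Omega_k\sm\gamma_k}$ on the remaining arcs converge. In the original coordinates their masses are uniformly bounded, by \eqref{multi}, monotonicity under enlarging holes, and Lemma \ref{count}(a). Dominated convergence finishes the proof. \qed

\begin{thebibliography}{GJNRS}

\bibitem[ACJ+]{ACJ} M. Ang, G. Cai, J. L. Jacobsen, R. Nivesvivat, P. Roux, X. Sun and B. Wu. Exact solution of three-point functions in critical loop models. arXiv:2604.05503.

\bibitem[AB]{AB} J. Aru and P. Bordereau. SLE and its partition function in multiply connected domains via the Gaussian free field and restriction measures. arXiv:2405.20148.

\bibitem[BS]{BS} J. S. Birman and C. Series. Geodesics with bounded intersection number on surfaces are sparsely distributed. \emph{Topology} 24 (1985).

\bibitem[CJJ+]{CJJ} G. Cai, J. L. Jacobsen, S. Jin, P. Roux, H. Saleur, X. Sun, B. Wu and Z. Zhuang. Full conformal field theory of two-dimensional critical loop models. arXiv:2612.13145.

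\bibitem[Dub]{Dub} J. Dub\'edat. Commutation relations for Schramm--Loewner evolutions. \emph{Comm. Pure Appl. Math.} 60 (2007).

\bibitem[Dup86]{Dup86} B. Duplantier. Polymer network of fixed topology: renormalization, exact critical exponent $\gamma$ in two dimensions, and $d=4-\epsilon$. \emph{Phys. Rev. Lett.} 57 (1986).

\bibitem[Dup87]{Dup87} B. Duplantier. Exact contact critical exponents of a self-avoiding polymer chain in two dimensions. \emph{Phys. Rev. B} 35 (1987).

\bibitem[Dup89]{Dup89} B. Duplantier. Statistical mechanics of polymer networks of any topology. \emph{J. Stat. Phys.} 54 (1989).

\bibitem[DG]{DG} B. Duplantier and A. J. Guttmann. Statistical mechanics of confined polymer networks. arXiv:2006.02309.

\bibitem[FL]{FL} L. S. Field and G. F. Lawler. Reversed radial SLE and the Brownian loop measure. \emph{J. Stat. Phys.} 150 (2013).

\bibitem[GJNRS]{GJNRS} L. Grans-Samuelsson, J. L. Jacobsen, R. Nivesvivat, S. Ribault and H. Saleur. From combinatorial maps to correlation functions in loop models. \emph{SciPost Phys.} 15 (2023), 147.

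\bibitem[HL]{HL} V. O. Healey and G. F. Lawler. $N$-sided radial Schramm--Loewner evolution. \emph{Probab. Theory Related Fields} 181 (2021); arXiv:2002.04128.

\bibitem[HPW]{HPW} C. Huang, E. Peltola and H. Wu. Multiradial SLE with spiral: resampling property and boundary perturbation. arXiv:2509.22045.

\bibitem[JL]{JL} M. Jahangoshahi and G. F. Lawler. Multiple-paths $SLE_\kappa$ in multiply connected domains. arXiv:1811.05066.

\bibitem[KL]{KL} M. J. Kozdron and G. F. Lawler. The configurational measure on mutually avoiding SLE paths. \emph{Fields Inst. Commun.} 50 (2007).

\bibitem[Law09]{Law09} G. F. Lawler. Partition functions, loop measure, and versions of SLE. \emph{J. Stat. Phys.} 134 (2009).

\bibitem[Law11]{Law11} G. F. Lawler. Defining SLE in multiply connected domains with the Brownian loop measure. arXiv:1108.4364.

\bibitem[LSW]{LSW} G. F. Lawler, O. Schramm and W. Werner. Conformal restriction: the chordal case. \emph{J. Amer. Math. Soc.} 16 (2003).

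\bibitem[LW]{LW} G. F. Lawler and W. Werner. The Brownian loop soup. \emph{Probab. Theory Related Fields} 128 (2004).

\bibitem[Pom]{Pom} Ch. Pommerenke. \emph{Boundary Behaviour of Conformal Maps}. Springer, 1992.

\bibitem[RZ]{RZ} M. A. Rezaei and D. Zhan. Green's functions for chordal SLE curves. \emph{Probab. Theory Related Fields} 171 (2018).

\bibitem[SW]{SW} O. Schramm and D. B. Wilson. SLE coordinate changes. \emph{New York J. Math.} 11 (2005).

\bibitem[Zha]{Zhan} D. Zhan. Reversibility of chordal SLE. \emph{Ann. Probab.} 36 (2008).

\end{thebibliography}
\end{document}
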